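\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
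\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dd}{\,{\rm d}}

\title{Characters of Arithmetic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the characters of Zariski dense arithmetic subgroups of linear algebraic groups with arbitrary radical. With no assumption on the rank, every character vanishes outside the centralizer of the unipotent radical, once a suitable normal unipotent subgroup is divided out. If the simple factors are character rigid, as they are in higher rank in the presence of a Kazhdan factor or of unipotent elements, then every character is an average of finite-dimensional characters of a normal subgroup, extended by zero. The averages run over orbits of compact groups, coupled with invariant measures of commuting toral automorphisms. This puts Howe's theorem on nilpotent groups and the superrigidity theorems of Bekka and Peterson into a single statement.
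\end{abstract}

\section{Introduction}

A \emph{trace} on a countable group $\Lambda$ is a normalized, conjugation invariant, positive-definite function. A \emph{character} is an extreme trace, and $\Ch(\Lambda)$ denotes the set of characters. The characters classify the representations of $\Lambda$ that generate finite von Neumann factors. A character has \emph{dimension} $d$ if it is the normalized trace of an irreducible unitary representation of dimension $d$.

The characters of arithmetic groups have been studied at the two ends of the spectrum, for solvable and for semisimple algebraic groups. Bader and Vigdorovich \cite{BV} took up the general case. For one simple factor of higher rank they proved a dichotomy: a character either vanishes off the amenable radical or generates an amenable factor. The purpose of this paper is to say what the characters are.

Let $\bG$ be a connected linear $\Q$-algebraic group with solvable radical $\bR$ and unipotent radical $\bU$, and let $\Lambda<\bG(\Q)$ be a Zariski dense arithmetic subgroup. Every arithmetic group has a finite index subgroup of this form, and restriction of characters to a normal subgroup of finite index is finite-to-one \cite[\S3.4]{BV}. We fix an embedding $\bG\le\GL_n$ with $\Lambda\le\GL_n(\Z)$. For a $\Q$-subgroup $\bB\le \bG$ we write $\bB(m)$ for its principal congruence subgroup modulo $m$. We only use integers $m$ with $\bU(m)\le\Lambda$.

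Let $\bN\le\bU$ be a normal $\Q$-subgroup of $\bG$. Denote by $\bU_\bN$ the preimage in $\bG$ of the center of $\bU/\bN$, and by $\bC_\bN$ the preimage of the centralizer of $\bU/\bN$ in $\bG/\bN$.

\begin{defn}\label{def:level}
A trace $\varphi$ on $\Lambda$ has \emph{level} $\bN$ if the following hold.
\begin{enumerate}
\item $\varphi=1$ on $\bN(m)$ for some $m$.
\item For every $\Q$-subgroup $\bN\subsetneq\bB\subseteq\bU_\bN$ and every $m$, the group $\bB(m)$ fixes no non-zero vector in the GNS representation of $\varphi$.
\end{enumerate}
\end{defn}

For a normal subgroup $\Delta\lhd\Lambda$, a \emph{$\Lambda$-character} of $\Delta$ is an extreme point among the $\Lambda$-invariant traces on $\Delta$. Our first result involves no assumption on the rank.

\begin{Thm}\label{thm:A}
Every character of $\Lambda$ has a unique level $\bN$, and it vanishes outside $\Lambda\cap\bC_\bN$. Conversely, if the extension by zero of a $\Lambda$-character of $\Lambda\cap\bC_\bN$ has level $\bN$, then it is a character of $\Lambda$.
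\end{Thm}

The group $\bC_\bN/\bN$ is the direct product of a vector group and a reductive group. So Theorem~\ref{thm:A} reduces the character theory of $\Lambda$ to that of reductive arithmetic groups and to invariant measures on tori. We prove it in \S\ref{sec:unipotent} in a wider setting. That setting includes $S$-arithmetic groups over number fields, for any set $S$, and the groups $\bG(k)$ for any countable field $k$ of characteristic zero.

To go further we need to know the characters of the simple factors.

\begin{defn}
A $\Q$-simple group is \emph{rigid} if, for every arithmetic subgroup of its adjoint group, each character other than $\delta_e$ is finite-dimensional.
\end{defn}

A $\Q$-simple group of real rank at least $2$ is rigid if its group of real points has a non-compact simple factor with property (T) \cite{Pet,BH,BBHP}; see \cite[Theorem~B]{BBH}. It is also rigid if it is $\Q$-isotropic \cite[Theorem~1.2]{DGGHL}. Connes' conjecture predicts that real rank at least $2$ always suffices. Groups of real rank $1$ are not rigid.

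Let $\mathcal H$ be the set of connected normal $\Q$-subgroups of $\bG$ whose solvable radical is unipotent. For $\bH\in\mathcal H$, let $V_\bH$ be the center of the unipotent radical of $\bG/\bH$. Let $\bD_\bH\le\bG$ be the preimage of the commutative group $V_\bH\cdot Z(\bG/\bH)$. The following is our main result.

\begin{Thm}\label{thm:B}
Assume that the $\Q$-simple factors of $\bG/\bR$ are rigid. Consider pairs $(\bH,\nu)$, where $\bH\in\mathcal H$ and $\nu$ is an ergodic $\Lambda$-invariant probability measure on the set of finite-dimensional characters of $\Lambda\cap\bD_\bH$. Attach to such a pair the function
\[
\varphi(\gamma)=\begin{cases}\int\chi(\gamma)\dd\nu(\chi)&\gamma\in\bD_\bH,\\ 0&\gamma\notin\bD_\bH.\end{cases}
\]
This defines a bijection from the pairs for which $\varphi$ has level $\bH\cap\bU$ onto $\Ch(\Lambda)$.
\end{Thm}

In particular, every finite factor generated by a representation of $\Lambda$ is a cocycle crossed product of an algebra $M_d(\C)\otimes L^\infty(\nu)$ by the group $\Lambda/(\Lambda\cap\bD_\bH)$. When there is a single simple factor, the dichotomy of \cite{BV} records whether or not $\bH$ surjects onto it.

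It remains to describe $\nu$, and for this we need some notation. View $V=V_\bH$ as a rational representation of $\bG$, and let $V_0$ be the subspace fixed by $[\bG,\bG]$. Taking unipotent parts in $\bD_\bH/\bH$ gives an equivariant homomorphism $\ell:\bD_\bH\to V$. For a $\bG$-invariant rational subspace $V_0\subseteq V'\subseteq V$, put $\Delta'=\Lambda\cap\ell^{-1}(V')$. Each $u\in V'(\R)^*$ defines a one-dimensional character
\[
e_u(\gamma)=\exp\big(2\pi i\,u(\ell(\gamma))\big)
\]
of $\Delta'$. The $e_u$ with $u$ fixed by $[\bG,\bG]$ form a torus $\T$, on which $\Lambda$ acts by commuting automorphisms.

\begin{Thm}\label{thm:C}
Under the assumption of Theorem~\ref{thm:B}, let $\varphi$ be the character attached to $(\bH,\nu)$. Then there exist:
\begin{itemize}
\item a subspace $V'$ as above;
\item a finite-dimensional character $\chi$ of $\Delta'$ with finite $\Lambda$-orbit;
\item a functional $w\in V'(\R)^*$ which vanishes on $V_0$ and has bounded $\Lambda$-orbit;
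\item an ergodic $\Lambda$-invariant probability measure $\mu$ on $\Omega\times\T$, where $\Omega$ is the closure of the orbit of $(\chi,w)$;
\end{itemize}
such that $\varphi$ vanishes outside $\Delta'$ and
\begin{equation}\label{eq:formula}
\varphi(\gamma)=\int_{\Omega\times\T}\chi_1(\gamma)\,e_{w_1}(\gamma)\,\theta(\gamma)\dd\mu(\chi_1,w_1,\theta)\qquad(\gamma\in\Delta').
\end{equation}
Conversely, for any $\bH\in\mathcal H$, a function of this form is a character provided that it has level $\bH\cap\bU$.
\end{Thm}

The space $\Omega$ is a homogeneous space of a compact group. The torus $\T$ disappears if $\bR$ is nilpotent, for instance if $\bG$ is perfect, and the classification is then entirely explicit.

\begin{Cor}\label{cor:D}
Assume in addition that $\bR$ is nilpotent.
\begin{enumerate}
\item In \eqref{eq:formula} one may take $\theta=1$, and integrate against the unique invariant probability measure on $\Omega$.
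\item Suppose also that $(\bG/\bR)(\R)$ has no compact simple factor, and let $\bZ_\bH\le\bG$ be the preimage of $Z(\bG/\bH)$. Then $\Ch(\Lambda)$ is in bijection with the pairs $(\bH,\mathcal O)$ such that $\bH\in\mathcal H$, $\mathcal O$ is a finite $\Lambda$-orbit of finite-dimensional characters of $\Lambda\cap\bZ_\bH$, and the average of $\mathcal O$, extended by zero, has level $\bH\cap\bU$. This extension is the corresponding character.
\end{enumerate}
\end{Cor}

For unipotent $\bG$, item 2 is a form of Howe's theorem. For simple $\bG$ it is character rigidity.

\begin{example}
Let $\Lambda=\Sp_{2g}(\Z)\ltimes N$ with $g\ge2$, where $N$ is an integral Heisenberg group of rank $2g+1$. There are four choices of $\bH$, and Corollary~\ref{cor:D} gives the following list.
\begin{itemize}
\item For $\bH=1$ and $\bH=Z(\bU)$: the characters of $Z(N)$, of infinite and of finite order respectively, extended by zero.
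\item For $\bH=\bU$: the orbit averages of characters of finite quotients of $\{\pm1\}\ltimes N$, extended by zero.
\item For $\bH=\bG$: the finite-dimensional characters of $\Lambda$.
\end{itemize}
\end{example}

\begin{example}
Compact factors produce characters of a different kind. Let $O=\Z[\sqrt2]$ and $q=x_1^2+x_2^2+x_3^2-\sqrt2(x_4^2+x_5^2)$, and let $\Lambda=\SO(q,O)\ltimes O^5$. Let $\sigma:O^5\to\R^5$ be the embedding under which $q$ becomes positive definite, and let $S^4$ be the unit sphere of that form. For $r>0$ put
\[
\varphi_r(v)=\int_{S^4}e^{2\pi i r\langle\xi,\sigma(v)\rangle}\dd\xi\qquad(v\in O^5),
\]
and $\varphi_r=0$ outside $O^5$. These traces have trivial level, so they are characters by Theorem~\ref{thm:C}. They are faithful and pairwise distinct. Yet $\Lambda$ has property (T) and no non-trivial finite conjugacy class.
\end{example}

Two things are left undetermined. First, we do not prove any new case of rigidity. For cocompact lattices in products of non-Kazhdan rank one groups it enters as a hypothesis; Remark~\ref{rem:amenable} says what holds without it. Second, we do not describe the marginal of $\mu$ on $\T$. Already for groups of the form $\Z^d\ltimes\Z^n$, this is the problem of classifying the invariant measures of commuting toral automorphisms \cite{KS}. Theorem~\ref{thm:C} shows that this problem is the only obstacle contributed by the radical.

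\subsection{Related works}

Howe \cite{How} determined the characters of finitely generated nilpotent groups; see also \cite{CM}. Levit and Vigdorovich \cite{LV} treated polycyclic groups. Character rigidity for lattices begins with Bekka \cite{Bek} and continues in \cite{Pet,BH,BBHP,BBH,DGGHL}. For recent work on the related Stuck--Zimmer conjecture see \cite{MY}. Lavi and Levit \cite{LL} showed that the characters of $\mathrm{EL}_d(R)$, for $R$ commutative Noetherian and $d$ large, are induced from finite-dimensional representations.

Two works are closest to ours. One is \cite{BV}, described above. The other is by Bekka and Francini \cite{BF}, who classified the characters of $\bG(k)$ when $k$ is a number field and $\bG$ is generated by unipotent $k$-subgroups. Their setting involves no congruence conditions, no cocompact lattices, no compact factors and no tori.

Several of our tools are borrowed. Lemma~\ref{lem:comm} is a Zariski topological variant of Bekka's vanishing lemma \cite[Lemma~16]{Bek}. Induction along the upper central series is the method of \cite{How,CM}. The observation that an invariant random kernel with countably many values has a finite orbit is used in \cite{BV,LV}. Our only dynamical input is Ratner's theorem. We apply it to a suspension, in the way that homogeneous dynamics is used in \cite{Fur,BV}; it is also the main tool of \cite{BF}.

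\subsection{The structure of this paper}

In \S\ref{sec:char} we collect what we need about traces. Theorem~\ref{thm:A} is proved in \S\ref{sec:unipotent} and Theorem~\ref{thm:B} in \S\ref{sec:semisimple}. In \S\ref{sec:tori} we describe the invariant measures of reductive arithmetic groups acting on tori. Theorem~\ref{thm:C} and Corollary~\ref{cor:D} are deduced in \S\ref{sec:formula}.

\section{Characters}\label{sec:char}

\subsection{Basics}

We use the following standard facts; see \cite{Tho}, \cite[Chapter~11]{BdlH} and \cite[\S3]{BV}.

A trace $\varphi$ on a countable group $\Lambda$ has the form $\tau\circ\pi$. Here $\tau$ is a faithful normal tracial state on a von Neumann algebra $M$, and $\pi$ is a homomorphism to the unitary group of $M$ whose image generates $M$. The GNS representation of $\varphi$ is the action on $L^2(M,\tau)$. We have $\varphi(g)=1$ if and only if $\pi(g)=1$. The trace is a character if and only if $M$ is a factor.

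A trace $\varphi_1$ is \emph{dominated} by $\varphi$ if $c\varphi-\varphi_1$ is positive-definite for some $c>0$. In that case the GNS representation of $\varphi_1$ is contained in that of $\varphi$.

Every trace on a countable group $\Delta$ is the barycenter of a unique probability measure on $\Ch(\Delta)$, which we call \emph{its measure}. Let $\Delta\lhd\Lambda$. The $\Lambda$-characters of $\Delta$ are the traces whose measure is $\Lambda$-invariant and ergodic. Every character of $\Lambda$ restricts to a $\Lambda$-character of $\Delta$. Every $\Lambda$-invariant trace on $\Delta$ extends by zero to a trace on $\Lambda$.

We say that a trace has \emph{degree at most $d$} if its measure is carried by characters of dimension at most $d$.

\begin{lem}\label{lem:degree}
Let $\psi=\tau\circ\pi$ be a trace on $\Delta$.
\begin{enumerate}
\item If $\psi$ has bounded degree, so does its restriction to any subgroup.
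\item Let $\Delta_0\lhd\Delta$ have finite index and be generated by subgroups $\Sigma_1,\dots,\Sigma_r$ whose images under $\pi$ commute with each other. If $\psi$ has bounded degree on each $\Sigma_i$, then it has bounded degree on $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Amitsur--Levitzki theorem, a $C^*$-algebra satisfies the standard polynomial identity $s_{2d}=0$ if and only if all its irreducible representations have dimension at most $d$. The identity is multilinear. So it holds in $C^*(\pi(\Delta))$ if and only if $\psi(a^*a)=0$ for the countably many elements $a=s_{2d}(\gamma_1,\dots,\gamma_{2d})\in\C[\Delta]$. This happens if and only if $\chi(a^*a)=0$ for almost every $\chi$ with respect to the measure of $\psi$. Hence $\psi$ has degree at most $d$ exactly when $C^*(\pi(\Delta))$ satisfies the identity. Item 1 follows.

For item 2, an irreducible representation of $C^*(\pi(\Delta_0))$ restricts to a factor representation of each $C^*(\pi(\Sigma_i))$. Its dimension is therefore at most the product of the degrees. An irreducible representation of $\Delta$ restricts to $\Delta_0$ as a sum of at most $[\Delta:\Delta_0]$ irreducible ones.
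\end{proof}

\subsection{Commutators}

We write $[x,\gamma]=x\gamma x^{-1}\gamma^{-1}$.

\begin{lem}\label{lem:comm}
Let $\Lambda$ be a subgroup of a linear algebraic group, and let $\Sigma\le\Lambda$ have connected Zariski closure $\bB$. Let $\varphi_1$ be a trace on $\Lambda$ dominated by a trace $\varphi$, for instance $\varphi_1=\varphi$. If $\varphi_1(\gamma)\neq0$, then
\[
T=\{x\in\Sigma:\varphi([x,\gamma])\ne0\}
\]
is Zariski dense in $\bB$.
\end{lem}

\begin{proof}
Let $c\varphi-\varphi_1$ be positive-definite. For $x,y\in\Sigma$ we have
\[
\varphi\big((x\gamma x^{-1})^{-1}\,y\gamma y^{-1}\big)=\varphi([x^{-1}y,\gamma]).
\]
In particular $T$ is symmetric. Suppose that $x_1,\dots,x_r\in\Sigma$ satisfy $x_i^{-1}x_j\notin T$ for $i\ne j$. Put $a=\sum_i x_i\gamma x_i^{-1}\in\C[\Lambda]$. Then
\[
r^2|\varphi_1(\gamma)|^2=|\varphi_1(a)|^2\le\varphi_1(a^*a)\le c\,\varphi(a^*a)=cr,
\]
so $r$ is bounded. A maximal such family satisfies $\Sigma=\bigcup_i x_iT$. Since $\bB$ is irreducible, $T$ is dense in it.
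\end{proof}

\section{The unipotent radical}\label{sec:unipotent}

In this section $k$ is a countable field of characteristic zero and $R\subseteq k$ is a subring with $\Q\cdot R=k$. For example, $R$ may be $\Z$, a ring of $S$-integers in a number field, or $k$ itself. Let $\bG\le\GL_n$ be a connected $k$-group with unipotent radical $\bU$. For a $k$-subgroup $\bB$ put
\[
\bB(m)=\{g\in\bB(k)\cap\GL_n(R):g\equiv1\bmod m\}.
\]
Let $\Lambda\le\bG(1)$ be any Zariski dense subgroup containing $\bU(m_0)$ for some $m_0$. The letter $m$ will denote a positive multiple of $m_0$. Levels are defined as in Definition~\ref{def:level}, with $k$ in place of $\Q$. We prove Theorem~\ref{thm:A} in this generality.

\subsection{Congruence subgroups}

Unipotent $k$-groups are connected, and $\exp$ identifies them with their Lie algebras. It follows that a surjective homomorphism of unipotent $k$-groups has a section which is a $k$-morphism of varieties sending $1$ to $1$.

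\begin{lem}\label{lem:cong}
Let $\bB,\bB'$ be $k$-subgroups of $\bU$.
\begin{enumerate}
\item If $\sigma:\bB'\to\bB$ is a $k$-morphism of varieties with $\sigma(1)=1$, then for every $m$ there is $m'$ with $\sigma(\bB'(m'))\subseteq\bB(m)$.
\item $\bB(m)$ is Zariski dense in $\bB$.
\item Every finite index subgroup of $\bB(1)$ contains some $\bB(m)$.
\item If $\bB,\bB'$ are normal in $\bU$, then for every $m$ there is $m'$ with $(\bB\bB')(m')\subseteq\bB(m)\bB'(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $\sigma(1+X)-1$ are polynomials in $X$ without constant term, and an integer clears their denominators. This gives item 1. For the same reason, $\exp$ maps a suitable integer multiple of the $R$-span of a basis of the Lie algebra into $\bB(m)$. This gives item 2.

A finite index subgroup contains all $r$-th powers for some $r$. Applying item 1 to $\sigma(g)=\exp(r^{-1}\log g)$ gives item 3.

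For item 4, use a section of $\bB'\to\bB\bB'/\bB$ to write $g=b(g)b'(g)$, where $b,b'$ are $k$-morphisms into $\bB,\bB'$ sending $1$ to $1$. Then apply item 1 to $b$ and $b'$.
\end{proof}

By item 3, a Zariski dense subgroup of finite index in $\bG(1)$ satisfies our standing assumption.

\subsection{The level of a character}

\begin{prop}\label{prop:level}
Every character $\varphi$ of $\Lambda$ has a unique level.
\end{prop}

\begin{proof}
Write $\varphi=\tau\circ\pi$, so that $M$ is a factor. For a normal $k$-subgroup $\bB$ of $\bU$, let $p_{\bB,m}\in M$ be the projection onto the vectors fixed by $\pi(\bB(m))$. These projections increase as $m$ becomes more divisible. Let $p_\bB$ be their supremum.

The group $\bU(m_0)$ normalizes $\bB(m)$, so $p_{\bB,m}$ commutes with $\pi(\bU(m_0))$. Hence all these projections commute with each other. Lemma~\ref{lem:cong}(4) and the definitions give
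\[
p_\bB\,p_{\bB'}\le p_{\bB\bB'},\qquad \pi(\gamma)p_\bB\pi(\gamma)^*=p_{\gamma\bB\gamma^{-1}}\quad(\gamma\in\Lambda).
\]

Choose a normal $k$-subgroup $\bN$ of $\bU$ of maximal dimension with $p_\bN\ne0$. By maximality, distinct $\Lambda$-conjugates of $\bN$ have orthogonal projections. These projections have the same positive trace, so there are finitely many conjugates. A finite index subgroup of $\Lambda$ is Zariski dense in $\bG$, so $\bN$ is normal in $\bG$.

Now $\bN(m)$ is normal in $\Lambda$, and so $p_{\bN,m}$ is central in $M$. It is non-zero for some $m$, and then it equals $1$. Thus $\varphi=1$ on $\bN(m)$. A $k$-subgroup $\bN\subsetneq\bB\subseteq\bU_\bN$ is normal in $\bU$, so $p_\bB=0$ by maximality. Hence $\varphi$ has level $\bN$.

Suppose that $\varphi$ also has level $\bN'$. Then $p_{\bN\bN'}=1$, so $\bN'\subseteq\bN$. If the inclusion were strict, $\bN/\bN'$ would meet the center of $\bU/\bN'$ in a non-trivial $k$-subgroup $\bB/\bN'$. We would have $p_\bB\ge p_\bN=1$, contrary to the definition of level.
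\end{proof}

\subsection{Vanishing}

\begin{prop}\label{prop:vanish}
A trace of level $\bN$ vanishes outside $\bC_\bN$.
\end{prop}

\begin{proof}
Write the trace as $\varphi=\tau\circ\pi$ and fix $m$ with $\varphi=1$ on $\bN(m)$. Then $\pi$, restricted to $\bU(m)$, factors through the image of $\bU(m)$ in $\bU/\bN$.

\emph{Step 1. If $\varphi(\gamma)\ne0$ and $[x,\gamma]\in\bU_\bN$ for all $x\in\bU$, then $\gamma\in\bC_\bN$.}

We have $[xy,\gamma]=x[y,\gamma]x^{-1}[x,\gamma]$, and $\bU_\bN/\bN$ is central in $\bU/\bN$. So $x\mapsto[x,\gamma]\bN$ is a $k$-homomorphism $\bU\to\bU_\bN/\bN$. Let $\bB/\bN$ be its image, and suppose that $\bB\ne\bN$.

Since $\bU(m)$ is normal in $\Lambda$, the formula $\rho(x)=\pi([x,\gamma])$ defines a unitary representation of $\bU(m)$. Choose a $k$-morphism $\sigma:\bB\to\bU$ with $\sigma(1)=1$ and $[\sigma(g),\gamma]\in g\bN$ for all $g$. By Lemma~\ref{lem:cong}(1), the image of $\rho$ contains $\pi(\bB(m'))$ for some $m'$. By the definition of level, $\rho$ has no non-zero fixed vector.

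The vector of least norm in the closed convex hull of $\rho(\bU(m))\pi(\gamma)\subseteq L^2(M)$ is fixed by $\rho$, so it is $0$. On the other hand $\tau(\rho(x)\pi(\gamma))=\varphi(x\gamma x^{-1})=\varphi(\gamma)$ for all $x$. Hence $\varphi(\gamma)=0$, a contradiction. So $\bB=\bN$, which means that $\gamma\in\bC_\bN$.

\emph{Step 2. The trace $\varphi$ vanishes on $\bU(m)\setminus\bU_\bN$.}

Let $\bU_\bN=\bU_1\le\bU_2\le\cdots$ be the preimages of the upper central series of $\bU/\bN$. We show by induction on $j$ that $\varphi$ vanishes on $\bU_j(m)\setminus\bU_\bN$. The case $j=1$ is empty.

Let $j\ge2$, and let $\gamma\in\bU_j(m)$ satisfy $\varphi(\gamma)\ne0$. For $x\in\bU(m)$ we have $[x,\gamma]\in\bU_{j-1}(m)$. By induction, $\varphi([x,\gamma])\ne0$ forces $[x,\gamma]\in\bU_\bN$. The latter is a Zariski closed condition on $x$. By Lemma~\ref{lem:comm} with $\Sigma=\bU(m)$, it holds for all $x\in\bU$. Step 1 gives $\gamma\in\bC_\bN\cap\bU=\bU_\bN$.

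\emph{Step 3.} Let $\gamma\in\Lambda$ satisfy $\varphi(\gamma)\ne0$. For $x\in\bU(m)$ we have $[x,\gamma]\in\bU(m)$. Step 2 and Lemma~\ref{lem:comm} show that $[x,\gamma]\in\bU_\bN$ for all $x\in\bU$. By Step 1, $\gamma\in\bC_\bN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The following criterion gives the converse statements in all our theorems.

\begin{lem}\label{lem:extend}
Let $\bD\le\bC_\bN$ be a normal algebraic subgroup of $\bG$. Assume that $\bD$ contains every element of $\bC_\bN$ whose image in $\bG/\bD$ is central. Let $\varphi$ be the extension by zero of a $\Lambda$-character of $\Lambda\cap\bD$. If $\varphi$ has level $\bN$, then it is a character of $\Lambda$.
\end{lem}

\begin{proof}
Suppose that $\varphi=\frac12(\varphi_1+\varphi_2)$ for traces $\varphi_1,\varphi_2$. The GNS representation of $\varphi_i$ is contained in that of $\varphi$, so $\varphi_i$ has level $\bN$. Let $\varphi_i(\gamma)\ne0$. By Proposition~\ref{prop:vanish}, $\gamma\in\bC_\bN$. By Lemma~\ref{lem:comm} with $\Sigma=\Lambda$, we have $[x,\gamma]\in\bD$ for all $x\in\bG$. Hence $\gamma\in\bD$.

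So $\varphi_1$ and $\varphi_2$ vanish outside $\Lambda\cap\bD$. On that subgroup they agree with $\varphi$ by extremality.
\end{proof}

Theorem~\ref{thm:A} follows from Propositions~\ref{prop:level} and~\ref{prop:vanish}, and from Lemma~\ref{lem:extend} with $\bD=\bC_\bN$. \qed

\section{The semisimple part}\label{sec:semisimple}

From now on $\Lambda$ is arithmetic, as in the introduction. A surjective $\Q$-homomorphism maps arithmetic subgroups to arithmetic subgroups \cite[Theorem~4.1]{PR}. Consequently, if a $\Q$-group is an almost direct product of connected normal $\Q$-subgroups, then an arithmetic subgroup is virtually the product of its intersections with the factors. If it is Zariski dense, then each intersection is Zariski dense in its factor.

\subsection{The centralizer of the unipotent radical}

Fix a normal $\Q$-subgroup $\bN\le\bU$ of $\bG$, and denote images in $\bar\bG=\bG/\bN$ by a bar. Let $V$ be the center of $\bar\bU$. Let $\bS_1,\dots,\bS_r$ be the connected normal almost $\Q$-simple subgroups of $\bar\bG$. For $I\subseteq\{1,\dots,r\}$ put $\bS_I=\prod_{i\in I}\bS_i$.

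The groups $\bH\in\mathcal H$ with $\bH\cap\bU=\bN$ are exactly the preimages of the groups $\bS_I$. For such $\bH$ we identify $V_\bH$ with $V$.

\begin{lem}\label{lem:structure}
There is a central $\Q$-subgroup $\bZ$ of $\bar\bG$, consisting of semisimple elements, such that
\[
\bar\bC_\bN=V\times(\bS_1\cdots\bS_r\bZ).
\]
Let $\bH$ be the preimage of $\bS_I$. Then:
\begin{enumerate}
\item $\bar\bD_\bH=V\times\bS_I\bZ$, and this is the centralizer in $\bar\bC_\bN$ of the groups $\bS_i$ with $i\notin I$.
\item Let $V'\subseteq V$ be an invariant subspace containing the fixed vectors $V^\bG$. Then the preimage $\bD$ of $V'\times\bS_I\bZ$ satisfies the assumption of Lemma~\ref{lem:extend}.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a Levi decomposition $\bar\bG=\bL\ltimes\bar\bU$ over $\Q$. Let $\bL_0$ be the kernel of the action of $\bL$ on the abelianization of $\bar\bU$. It acts trivially on all lower central quotients. By complete reducibility it centralizes $\bar\bU$, so it is normal in $\bar\bG$.

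If $ul$ centralizes $\bar\bU$, with $u\in\bar\bU$ and $l\in\bL$, then $l\in\bL_0$ and hence $u\in V$. Thus $\bar\bC_\bN=V\times\bL_0$. Each $\bS_i$ meets $\bar\bU$ trivially, so it centralizes $\bar\bU$ and lies in $\bL_0$. A normal subgroup of the connected reductive group $\bL$ is the product of the simple factors it contains and a central subgroup. So $\bL_0=\bS_1\cdots\bS_r\bZ$ with $\bZ=\bL_0\cap Z(\bar\bG)$. Also $Z(\bar\bG)=V^\bG\times\bZ$.

Let $\bK$ be the identity component of the centralizer of $\bS_I$. Then $\bar\bG=\bS_I\bK$, and $\bS_I\cap\bK$ is finite. Suppose that $c\in\bK$ is central modulo $\bS_I$. The set $[\bK,c]$ is connected and finite, so $c$ is central. Hence the preimage of $Z(\bar\bG/\bS_I)$ is $\bS_IZ(\bar\bG)$. This gives the formula for $\bar\bD_\bH$. The description as a centralizer follows because $Z(\bS_i)\le\bZ$.

For item 2, let $vl\in V\times\bL_0$ be central modulo $\bar\bD$. Then $v$ is fixed modulo $V'$, so $v\in V'+V^\bG=V'$ by complete reducibility. For $i\notin I$, the connected set $[\bS_i,l]$ lies in the finite group $\bS_i\cap\bS_I\bZ$. So $l$ centralizes $\bS_i$, and therefore $l\in\bS_I\bZ$.
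\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sub:B}

Let $\varphi=\tau\circ\pi$ be a trace of level $\bN$. Fix $m$ such that $\varphi=1$ on $\bN(m)$ and such that $\Lambda_m=\Lambda\cap\bG(m)$ has torsion-free image in $\bar\bG$. Since $\Lambda_m\cap\bN=\bN(m)$, the restriction of $\pi$ to $\Lambda_m$ factors through this image.

For a connected normal $\Q$-subgroup $\bB$ of $\bar\bG$, let $\Lambda_\bB$ be its preimage in $\Lambda_m$. This is a normal subgroup of $\Lambda$. If $\bB$ is an almost direct factor of $\bar\bG$, the Zariski closure of $\Lambda_\bB$ is the preimage of $\bB$, which is connected.

Put $\Gamma_i=\Lambda_{\bS_i}/\bN(m)$. Being torsion-free, it embeds as a Zariski dense arithmetic subgroup in the adjoint group of $\bS_i$. In particular $\delta_e$ is an infinite-dimensional character of $\Gamma_i$.

\paragraph{From characters to pairs.}
Let $\varphi$ be a character. It has a level $\bN$ by Proposition~\ref{prop:level}. The measure of $\varphi|_{\Gamma_i}$ is $\Lambda$-ergodic. By rigidity, either $\varphi|_{\Gamma_i}=\delta_e$, or this measure is carried by characters of one finite dimension. Let $I$ be the set of indices of the second kind, and let $\bH$ be the preimage of $\bS_I$.

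Suppose that $\varphi(\gamma)\ne0$. Then $\gamma\in\bC_\bN$ by Proposition~\ref{prop:vanish}. Let $i\notin I$. For $x\in\Lambda_{\bS_i}$ we have $[x,\gamma]\in\Lambda_{\bS_i}$, so $\varphi([x,\gamma])\ne0$ forces $[x,\gamma]\in\bN$. By Lemma~\ref{lem:comm}, $\bar\gamma$ centralizes $\bS_i$. Lemma~\ref{lem:structure}(1) now gives $\gamma\in\bD_\bH$.

Put $\Delta=\Lambda\cap\bD_\bH$ and $\mathbf A=(V\times\bZ)^\circ$. The identity component of $\bar\bD_\bH$ is the almost direct product of $\mathbf A$ and the groups $\bS_i$, $i\in I$. So $\Lambda_{\mathbf A}$ and the groups $\Lambda_{\bS_i}$, $i\in I$, generate a normal subgroup of finite index in $\Delta$. Their images under $\pi$ commute with each other, and $\pi(\Lambda_{\mathbf A})$ is abelian. By Lemma~\ref{lem:degree}, $\varphi|_\Delta$ has bounded degree. Its measure $\nu$ is ergodic, and $\varphi$ is the function attached to $(\bH,\nu)$.

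\paragraph{From pairs to characters.}
Let $\varphi$ be attached to $(\bH,\nu)$, and suppose that it has level $\bN=\bH\cap\bU$. Since $\nu$ is ergodic, $\varphi$ is the extension by zero of a $\Lambda$-character of $\Lambda\cap\bD_\bH$. By Lemma~\ref{lem:structure}(2) with $V'=V$, and by Lemma~\ref{lem:extend}, $\varphi$ is a character.

It remains to recover the pair from $\varphi$. The group $\bN$ is the level of $\varphi$. Write $\bar\bH=\bS_I$. If $i\notin I$, then $\bS_i\cap\bar\bD_\bH$ is finite, so $\varphi|_{\Gamma_i}=\delta_e$. If $i\in I$, then $\varphi|_{\Gamma_i}$ has bounded degree, because the dimension is $\nu$-almost everywhere constant. So it differs from $\delta_e$. Thus $\varphi$ determines $\bH$, and then $\nu$ is the measure of its restriction to $\Lambda\cap\bD_\bH$. \qed

\begin{rem}\label{rem:amenable}
Rigidity was applied only to the groups $\bS_i$, that is, to the simple factors which centralize $\bU/\bN$. The other factors may have real rank one.

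If we only know that no factor has real rank one, we can use \cite[Theorem~B]{BBH} instead: every character of $\Gamma_i$ other than $\delta_e$ generates an amenable factor. The same argument then shows that every character of $\Lambda$ vanishes outside some $\Lambda\cap\bD_\bH$, and that this subgroup generates an amenable von Neumann algebra.
\end{rem}

\section{Invariant measures on tori}\label{sec:tori}

Let $\bL$ be a connected reductive $\Q$-group and let $\Gamma<\bL(\Q)$ be a Zariski dense arithmetic subgroup. Let $E$ be the space of real points of a rational representation of $\bL$, and let $E_\Q$ be its rational points. Fix a $\Gamma$-invariant lattice $Y\subseteq E_\Q$ and put $X=E/Y$. We use the same notation for a subset of $E$ and for its image in $X$.

Write $E=E_0\oplus E_1$, where $E_0$ is the subspace fixed by $[\bL,\bL]$ and $E_1$ is its invariant complement. Both are rational. Let $E_b\subseteq E_1$ be the subspace of vectors with bounded $\Gamma$-orbit.

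\begin{prop}\label{prop:tori}
Let $\eta$ be an ergodic $\Gamma$-invariant probability measure on $X$. There is an $\bL$-invariant rational subspace $W\subseteq E_1$ such that $\eta$ is invariant under translation by $W$ and is carried by $E_\Q+E_b+E_0+W$.
\end{prop}

We will use the following remark, and its analogue for quotients of $E$ by invariant rational subspaces:
\begin{equation}\label{eq:periodic}
\text{a point of $X$ with finite $\Gamma$-orbit lies in }E_\Q+E^{\bL}.
\end{equation}
Indeed, let $\gamma_1,\dots,\gamma_s$ generate the stabilizer of the point. The linear map $x\mapsto(\gamma_jx-x)_j$ is defined over $\Q$. Its kernel is $E^\bL$, by Zariski density, and it takes a rational value at any lift of the point.

\subsection{The semisimple case}

Put $L=[\bL,\bL](\R)^\circ$ and $\Gamma_1=\Gamma\cap L$. The group $\Gamma_1$ is normal in $\Gamma$, is a lattice in $L$, and is Zariski dense in $[\bL,\bL]$. Let $S$ be the product of the non-compact simple factors of $L$, and let $E_c$ be the subspace of $E$ fixed by $S$.

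We use Ratner's theorem \cite{Rat} in the following form. Let $S$ be a connected subgroup of a Lie group $H$, generated by $\mathrm{Ad}$-unipotent one-parameter subgroups. Then an ergodic $S$-invariant probability measure on a quotient of $H$ by a discrete subgroup is carried by one orbit of the identity component of its stabilizer.

\begin{lem}\label{lem:ratner}
Let $\eta$ be an ergodic $\Gamma_1$-invariant probability measure on $X$. There is an $L$-invariant rational subspace $W$ such that $\eta$ is $W$-invariant and carried by $E_\Q+E_c+W$.
\end{lem}

\begin{proof}
The image of $\Gamma_1$ in the compact group $L/S$ is Zariski dense, hence dense. So $S$ acts ergodically on $L/\Gamma_1$.

The space $(L\ltimes E)/(\Gamma_1\ltimes Y)$ fibers over $L/\Gamma_1$, and the fiber over the identity coset is $X$. The $L$-invariant probability measures on it are the suspensions $\int_{L/\Gamma_1} g_*\eta_0\dd g$ of the $\Gamma_1$-invariant probability measures $\eta_0$ on $X$. The suspension $\tilde\eta$ of $\eta$ is $L$-ergodic. Decompose $\tilde\eta$ into $S$-ergodic components. Almost every component $\kappa$ projects to the Haar measure on $L/\Gamma_1$.

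By Ratner's theorem, $\kappa$ is carried by one orbit of the identity component $F\supseteq S$ of its stabilizer. The image of $F$ in $L$ has a conull orbit in $L/\Gamma_1$, so it is all of $L$. Hence $W=(F\cap E)^\circ$ is an $L$-invariant subspace. By Whitehead's lemma, $F=a(L\ltimes W)a^{-1}$ for some $a\in E$, which we may take in an invariant complement of $W$. Since $S\le F$, we have $sa-a\in W$ for all $s\in S$. So $a\in E_c$.

The measure $a^{-1}_*\kappa$ is invariant under $L\ltimes W$ and is carried by one orbit of that group. It is therefore the suspension of a measure $\eta_0$ which is invariant under $\Gamma_1$ and $W$, and is carried by $\Gamma_1x+W$ for some $x\in X$. The countably many $W$-orbits in this set all have the same positive measure. So there are finitely many of them, and they have finite volume. Thus $W$ is rational and $x$ has a finite orbit in $X/W$. By \eqref{eq:periodic}, applied to $\Gamma_1$ and $E/W$, the measure $\eta_0$ is carried by $E_\Q+E_0+W$.

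The fiber measure of $\kappa$ over $g\Gamma_1$, moved to $X$ by $g^{-1}$, is the translate of $\eta_0$ by $g^{-1}a\in E_c$. It is $W$-invariant. Since $E_0\subseteq E_c$, it is carried by $E_\Q+E_c+W$.

Translating $\kappa$ by an element of $L$ does not change $W$. By ergodicity of $\tilde\eta$, almost all components give the same $W$. Integrating the fiber measures over $\kappa$ recovers $\eta$ and completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tori}}

Decompose $\eta$ into $\Gamma_1$-ergodic components $\eta'$. The translations preserving $\eta'$ form a closed subgroup of $X$. Let $W(\eta')$ be its Lie algebra, a rational subspace of $E$. It contains the subspace given by Lemma~\ref{lem:ratner}, so $\eta'$ is carried by $E_\Q+E_c+W(\eta')$. The map $X\to X/E_1$ is $\Gamma_1$-invariant, hence $\eta'$-almost everywhere constant. So $W(\eta')\subseteq E_1$.

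The map $\eta'\mapsto W(\eta')$ is $\Gamma$-equivariant and takes countably many values. By ergodicity it essentially takes values in one finite $\Gamma$-orbit. By Zariski density this orbit is a single $\bL$-invariant subspace $W$. Thus $\eta$ is $W$-invariant and carried by $E_\Q+E_c+W$.

Choose an $\bL$-invariant rational complement $E'$ of $W$ in $E_1$, and project $\eta$ to the torus $X/(E_0+W)$, whose universal cover is $E'$. A rational vector in $E'\cap E_c$ has a bounded and discrete $\Gamma_1$-orbit. It is then fixed by $[\bL,\bL]$, and so it is zero. Hence almost every point of this torus is uniquely the sum of a torsion point and the image of a vector $c\in E'\cap E_c$.

The vector $c$ depends measurably and equivariantly on the point. Its distribution is a $\Gamma$-invariant probability measure on a vector space, and we claim that $\Gamma$ is bounded on the span of the support of this measure. Otherwise there are $\gamma_j\in\Gamma$ whose norms on this span tend to infinity, with $\gamma_j/\|\gamma_j\|\to A\ne0$. Vectors outside $\ker A$ are sent to infinity, so by invariance the measure is carried by $\ker A$. This is absurd. Therefore $c\in E_b$ almost surely. \qed

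\section{The character formula}\label{sec:formula}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\varphi$ be the character attached to $(\bH,\nu)$. We keep the notation $\bN$, $m$, $I$ and $\Delta$ from \S\ref{sub:B}. Let $\bK$ be the identity component of the centralizer of $\bS_I$ in $\bar\bG$, and put $\Sigma=\Lambda_\bK$. Then $\Sigma\cdot(\Lambda\cap\bH)$ has finite index in $\Lambda$. Since $\bar\bD_\bH=V\times\bS_I\bZ$, we have
\begin{equation}\label{eq:comm}
[x,\gamma]\in\bU_\bN(m)\quad\text{and}\quad\ell([x,\gamma])=x\ell(\gamma)-\ell(\gamma)\qquad(x\in\Sigma,\ \gamma\in\Delta).
\end{equation}

\paragraph{The support.}
The map $\ell$ identifies $\bU_\bN(m)/\bN(m)$ with a $\Lambda$-invariant lattice $P\subseteq V(\Q)$. The restriction of $\varphi$ to this group is the Fourier transform of an ergodic measure $\eta$ on the dual torus $X=E/Y$, where $E=V(\R)^*$ and $Y$ is the lattice dual to $P$. The group $\Lambda$ acts on $X$ through a Zariski dense arithmetic subgroup of $\bG/\bU$.

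Let $W\subseteq E_1$ be given by Proposition~\ref{prop:tori}, and let $V'\subseteq V$ be its annihilator. Then $V'$ contains $V_0$. Since $\eta$ is $W$-invariant, $\varphi$ vanishes on $P\setminus V'$.

Suppose that $\varphi(\gamma)\ne0$, so that $\gamma\in\Delta$. By \eqref{eq:comm} and Lemma~\ref{lem:comm}, the vector $\ell(\gamma)$ is fixed by $\bK$ modulo $V'$. The group $\bS_I$ acts trivially on $V$. So $\ell(\gamma)\in V'+V^\bG=V'$, and $\varphi$ vanishes outside $\Delta'$.

\paragraph{A single constituent.}
Let $\nu'$ be the measure of $\varphi|_{\Delta'}$. It is ergodic, and by Lemma~\ref{lem:degree} it is carried by finite-dimensional characters. Almost every such character $\chi'$ is trivial on $\bN(m)$. The group $P'=P\cap V'$ is central in $\Delta'/\bN(m)$, because $\Delta'\le\bC_\bN$. So $P'$ acts by scalars in the representation affording $\chi'$.

The distribution of these scalars is the image of $\eta$ in $X/W$, the dual of $P'$. By Proposition~\ref{prop:tori}, for almost every $\chi'$ they are given by $e_{w_0+w+u}$, where $w_0,w,u\in V'(\R)^*$ and
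\begin{itemize}
\item $w_0$ is rational;
\item $w$ vanishes on $V_0$ and has bounded orbit;
\item $u$ is fixed by $[\bG,\bG]$.
\end{itemize}
Put $\chi=\chi'e_{-w-u}$. For $x\in\Sigma$ and $\gamma\in\Delta'$ we have $x\gamma x^{-1}=[x,\gamma]\gamma$, so \eqref{eq:comm} gives
\[
\chi(x\gamma x^{-1})=\exp\big(2\pi i\,w_0(x\ell(\gamma)-\ell(\gamma))\big)\,\chi(\gamma).
\]
The functional $w_0$ is rational and $\ell(\Delta')$ is a $\Lambda$-invariant lattice. So the exponential factor equals $1$ for all $\gamma$ when $x$ lies in a suitable finite index subgroup of $\Sigma$. The group $\Lambda\cap\bH$ is contained in $\Delta'$, so it also fixes $\chi$. Hence $\chi$ has a finite $\Lambda$-orbit, and
\[
\chi'=\chi\,e_w\,e_u,\qquad e_u\in\T.
\]

\paragraph{The measure.}
Since $\nu'$ is ergodic, its support is contained in the orbit closure of almost every point. Choose such a point $\chi'$, with a decomposition as above, and let $\Omega$ be the closure of the orbit of $(\chi,w)$. The map
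\[
\Phi:\Omega\times\T\to\Ch(\Delta'),\qquad(\chi_1,w_1,\theta)\mapsto\chi_1e_{w_1}\theta,
\]
is continuous and equivariant. Its image is compact, invariant and contains $\chi'$, so it carries $\nu'$.

The fibers of $\Phi$ are finite. Indeed, there are finitely many choices for $\chi_1$. Given $\chi_1$, the value of $\Phi$ determines $e_{w_1}\theta$ on $P'$. Let $V''$ be the invariant complement of $V_0$ in $V'$. On $P'\cap V''$ the character $\theta$ is trivial, so $w_1$ is determined modulo a lattice in $V''(\R)^*$. As $w_1$ ranges over a compact set, this leaves finitely many choices. Finally $P'$ has finite index in $\ell(\Delta')$, which leaves finitely many choices for $\theta$.

Lift $\nu'$ using the uniform measures on the fibers. The lift is invariant, and almost every ergodic component of it projects onto $\nu'$. Any such component $\mu$ satisfies \eqref{eq:formula}.

\paragraph{The converse.}
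Given data as in the theorem, $\Phi_*\mu$ is an ergodic measure on $\Ch(\Delta')$. So \eqref{eq:formula} defines a $\Lambda$-character of $\Delta'$. The group $\ell^{-1}(V')$ is the preimage of $V'\times\bS_I\bZ$, and $V'\supseteq V_0\supseteq V^\bG$. Lemmas~\ref{lem:structure}(2) and~\ref{lem:extend} show that the extension by zero is a character if it has level $\bN$. \qed

\subsection{Proof of Corollary \ref{cor:D}}

If $\bR$ is nilpotent, its maximal torus is central in $\bG$. Then $V_0=V^\bG$, and $\Lambda$ acts trivially on $\T$. By ergodicity $\theta$ is $\mu$-almost everywhere constant, and we absorb it into $\chi$. The action on $\Omega$ is minimal and isometric, so it has a unique invariant probability measure. This proves item 1.

Now assume that there are no compact simple factors. The group $\Lambda$ preserves an inner product on the space of functionals with bounded orbit. By Zariski density, so does $(\bG/\bR)(\R)$, whose identity component must then act trivially. So $w$ is $\bG$-invariant. Since it vanishes on $V_0$, it is zero. Thus $\varphi|_{\Delta'}$ is the average of the finite orbit of $\chi$.

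Let $V''$ be the invariant complement of $V_0$ in $V'$. The scalars by which $P\cap V''$ acts in $\chi$ form a point with finite orbit in the dual torus. By \eqref{eq:periodic} this point has finite order. Let $\bB\le\bU_\bN$ be the preimage of $V''$. By Lemma~\ref{lem:cong}(3), some $\bB(m')$ acts trivially in $\chi$, and so it has a non-zero fixed vector in the GNS representation of $\varphi$. Since $\varphi$ has level $\bN$, we get $V''=0$. Hence $V'=V^\bG$ and $\Delta'=\Lambda\cap\bZ_\bH$.

Conversely, every pair $(\bH,\mathcal O)$ as in the statement gives a character, by the converse part of Theorem~\ref{thm:C}. This character determines $\bH$ exactly as at the end of \S\ref{sub:B}. It determines $\mathcal O$ as the support of the measure of its restriction to $\Lambda\cap\bZ_\bH$. \qed

\begin{thebibliography}{DGGHL}

\bibitem[BBH]{BBH} U. Bader, R. Boutonnet and C. Houdayer. Charmenability of higher rank arithmetic groups. arXiv:2112.01337.

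\bibitem[BBHP]{BBHP} U. Bader, R. Boutonnet, C. Houdayer and J. Peterson. Charmenability of arithmetic groups of product type. \emph{Invent. Math.} 229, 2022.

\bibitem[BdlH]{BdlH} B. Bekka and P. de la Harpe. \emph{Unitary representations of groups, duals, and characters}. American Mathematical Society, 2020.

\bibitem[Bek]{Bek} B. Bekka. Operator-algebraic superrigidity for $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$. \emph{Invent. Math.} 169:401--425, 2007.

\bibitem[BF]{BF} B. Bekka and C. Francini. Characters of algebraic groups over number fields. arXiv:2002.07497.

\bibitem[BH]{BH} R. Boutonnet and C. Houdayer. Stationary characters on lattices of semisimple Lie groups. \emph{Publ. Math. IH\'ES} 133:1--46, 2021.

\bibitem[BV]{BV} U. Bader and I. Vigdorovich. Charmenability and stiffness of arithmetic groups. arXiv:2208.07347.

\bibitem[CM]{CM} A. L. Carey and W. Moran. Characters of nilpotent groups. \emph{Math. Proc. Cambridge Philos. Soc.} 96:123--137, 1984.

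\bibitem[DGGHL]{DGGHL} A. Dogon, M. Glasner, Y. Gorfine, L. Hanany and A. Levit. Non-uniform higher-rank lattices are character rigid. arXiv:2507.21862.

\bibitem[Fur]{Fur} H. Furstenberg. Stiffness of group actions. In \emph{Lie groups and ergodic theory (Mumbai, 1996)}, 105--117, 1998.

\bibitem[How]{How} R. Howe. On representations of discrete, finitely generated, torsion-free, nilpotent groups. \emph{Pacific J. Math.} 73:281--305, 1977.

\bibitem[KS]{KS} A. Katok and R. Spatzier. Invariant measures for higher-rank hyperbolic abelian actions. \emph{Ergodic Theory Dynam. Systems} 16:751--778, 1996.

\bibitem[LL]{LL} O. Lavi and A. Levit. Characters of the group $\mathrm{EL}_d(R)$ for a commutative Noetherian ring $R$. \emph{Adv. Math.} 419, 2023.

\bibitem[LV]{LV} A. Levit and I. Vigdorovich. Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures. arXiv:2206.02268.

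\bibitem[MY]{MY} S. Machado and Y. Yifrach. Local spectral gap and the Stuck--Zimmer conjecture. arXiv:2609.39424.

\bibitem[Pet]{Pet} J. Peterson. Character rigidity for lattices in higher-rank groups. Preprint, 2014.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk. \emph{Algebraic groups and number theory}. Academic Press, 1994.

\bibitem[Rat]{Rat} M. Ratner. On Raghunathan's measure conjecture. \emph{Ann. of Math.} 134:545--607, 1991.

\bibitem[Tho]{Tho} E. Thoma. \"Uber unit\"are Darstellungen abz\"ahlbarer, diskreter Gruppen. \emph{Math. Ann.} 153:111--138, 1964.

\end{thebibliography}

\end{document}
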